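# Three–Loop Unification of Gauge Couplings in the E$_6$SSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that exact gauge coupling unification in the exceptional supersymmetric standard model (E$_6$SSM) survives three–loop running, with kinetic mixing included, for all Yukawa couplings in an explicit perturbative region. The higher–loop correction to $1/\alpha_3$ cannot fall below $-0.40$ except through the Yukawa couplings of the exotic quarks. This gives an upper bound on the effective threshold scale.

## 1. Introduction

The E$_6$SSM [1] is a supersymmetric $U(1)_N$ extension of the Standard Model (SM) whose light matter fills three $27$–plets of $E_6$. Its strong coupling does not run at one loop, so the fate of unification is decided by higher orders. King, Moretti and Nevzorov [2] and Athron et al. [3] studied the two–loop renormalisation group (RG) flow, numerically for a benchmark spectrum and analytically by iterating the one–loop solution. They found a strong cancellation in the correction $\Theta_s$ to the predicted $1/\alpha_3$, described in [2] as accidental. They argued that the mass $\mu'$ of an extra pair of doublets can always be adjusted to give exact unification. Complete one–loop thresholds were added in [4], and the review [5] also works at two loops.

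Related results exist for complete $SU(5)$ multiplets added to the minimal model (MSSM), without the extra $U(1)$. Higher–loop running was studied in [6,7]. The improvement brought by three $5+\overline5$ pairs was also seen in [8], and the role of extra Yukawa couplings in [9]. If the extra masses are equal at the unification scale $M_X$, their radiative splitting offsets their two–loop contribution [10].

Here we obtain the three–loop gauge beta functions of the E$_6$SSM and turn the argument of [2,3] into a proof at this order. We also show that the cancellation reflects a lower bound on $\Theta_s$ that does not depend on the spectrum. The proofs use differential inequalities and involve no approximation beyond the truncation of the beta functions.

## 2. The E$_6$SSM

Besides the three $27$–plets, whose right–handed neutrinos are heavy, the model contains doublets $L'$ and $\overline L'$. As in [2], we retain the dominant part of the superpotential,

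$$W=h_tQu^cH_u+h_bQd^cH_d+h_\tau Le^cH_d+\lambda_iSH_{1i}H_{2i}+\kappa_iSD_i\overline D_i+\mu'L'\overline L', \tag{1}$$

where $H_d=H_{13}$, $H_u=H_{23}$, $S=S_3$, and the quarks and leptons belong to the third family.

It is convenient to rotate the normalised charges $(\sqrt{3/5}\,Y,\;N/\sqrt{40})$ into

$$q=(q_V,q_R)=\Bigl(\sqrt{\tfrac{3}{200}}\,(4Y+N),\ \tfrac1{10}(N-6Y)\Bigr). \tag{2}$$

Here $q_R$ is the isospin of the alternative left–right model [11]. The use of a basis that avoids one–loop mixing follows [12]. The table lists the charges and the weights $w=\frac57T_1-\frac{12}7T_2+T_3$, where $T_i$ are the Dynkin indices of one multiplet.

| | $Q$ | $u^c$ | $\overline D$ | $d^c$ | $D$ | $L,L'$ | $H_2,\overline L'$ | $H_1$ | $e^c$ | $S$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\sqrt{24}\,q_V$ | 1 | −1 | −1 | 2 | −2 | 0 | 0 | −3 | 3 | 3 |
| $2q_R$ | 0 | 1 | −1 | 0 | 0 | 1 | −1 | 0 | −1 | 1 |
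| $14w$ | −21 | 15 | 9 | 9 | 9 | −9 | −9 | −9 | 6 | 0 |

The one–loop coefficients are $b_3=0$, $b_2=4$ and, in the abelian sector, $b=\mathrm{diag}(9,10)$. The spectrum is symmetric under $q_R\to-q_R$, so only Yukawa couplings generate kinetic mixing in this basis.

## 3. RG flow of gauge couplings

### Three–loop equations

We use the $\overline{\rm DR}$ scheme, with $t=\ln(M_X/\mu)$, $x_i=1/\alpha_i$ and $a_i=\alpha_i/4\pi$. The abelian inverse couplings form a symmetric $2\times2$ matrix $X$, and $A=X^{-1}/4\pi$. The hypercharge coupling that survives $U(1)_N$ breaking is $x_1=e^TXe$, with $e=(\sqrt{2/5},-\sqrt{3/5})$.

For each Yukawa coupling $h$ let $y=|h|^2/16\pi^2$, and put $\Lambda=\sum_i y_{\lambda_i}$, $K=\sum_i y_{\kappa_i}$. The three legs $l,l',l''$ of a coupling have multiplicities $n_{ly}$. These are $(1,2,3)$ for $(Q,u^c,H_u)$ and $(Q,d^c,H_d)$, $(1,2,1)$ for $(L,e^c,H_d)$, $(1,1,2)$ for $(H_1,H_2,S)$, and $(1,1,3)$ for $(D,\overline D,S)$. For a superfield $l$ with Casimirs $c_3,c_2$ define

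$$\begin{aligned}
\mathcal C_l&=c_3a_3+c_2a_2+q^TAq, & \mathcal D_l&=4c_2a_2^2+q^TAbAq,\\
\Gamma_l&=\sum_yn_{ly}\,y,\qquad P_l=\Gamma_l-2\mathcal C_l, & U_l&=\sum_yn_{ly}\,y\,(P_{l'}+P_{l''}),
\end{aligned}$$

and write $\langle Z\rangle_i=\sum_lT_i(l)Z_l$. The general results of Jack, Jones and North (Eqs. (6) and (14) of [13]), extended to product groups as in [14], read $dx_i/dt=F_i/2\pi$ with

$$F_i=b_i+2C_ib_ia_i-2\langle P\rangle_i+\langle3U+6\mathcal CP+P^2-6\mathcal D-4C_ia_iP\rangle_i+C_ib_i(4C_i-b_i)a_i^2, \tag{3}$$

$$\frac{dy}{dt}=-2y\,(\gamma_l+\gamma_{l'}+\gamma_{l''}),\qquad\gamma_l=P_l-U_l-2\mathcal C_lP_l+2\mathcal D_l. \tag{4}$$

Here $C_2=2$ and $C_3=3$.

The matrix $F_X=2\pi\,dX/dt$ is given by Eq. (3) with $C=0$ and $T(l)=\dim(l)\,qq^T$. Indeed, at any given scale a change of basis diagonalises $A$ and $b$ together, so the internal lines are those of a product group. The off–diagonal entry then follows because the self–energy is bilinear in the external charges. At two loops these are the rules of [15].

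We split $F=F^g+F^Y$ into its pure gauge and Yukawa parts. For $A=\mathrm{diag}(a_V,a_R)$ the table gives

$$\begin{aligned}
F_3^g={}&48a_3+9a_2+3a_V+3a_R+160a_3^2+6a_3a_2-\tfrac{135}2a_2^2+2a_3(a_V+a_R)\\
&-\tfrac32a_2a_V-\tfrac{165}4a_V^2-\tfrac12a_Va_R-\tfrac{93}2a_R^2,\\
F_2^g={}&4+24a_3+46a_2+3a_V+4a_R-64a_3^2+24a_3a_2-73a_2^2-4a_3a_V\\
&+a_2(3a_V+4a_R)-\tfrac{169}4a_V^2-62a_R^2,\\
F_V^g={}&9+24a_3+9a_2+9a_V+3a_R-64a_3^2-12a_3a_2-\tfrac{135}2a_2^2-4a_3(3a_V+a_R)\\
&-\tfrac{21}2a_2a_V-\tfrac{509}4a_V^2-\tfrac72a_Va_R-\tfrac{93}2a_R^2,\\
F_R^g={}&10+24a_3+12a_2+3a_V+10a_R-64a_3^2-90a_2^2-4a_3(a_V+6a_R)\\
&-12a_2a_R-\tfrac{169}4a_V^2-3a_Va_R-155a_R^2.
\end{aligned}\tag{5}$$

The Yukawa part is

$$F_i^Y=-2\sum_{y,l}y\,T_i(l)\,n_{ly}\,\theta,\qquad\theta=1-\tfrac32(P_{l'}+P_{l''})-\tfrac12\Gamma_l-\mathcal C_l+2C_ia_i. \tag{6}$$

For the couplings $(t,b,\tau,\lambda,\kappa)$ the sums $2\sum_lT_in_{ly}$ equal $u_2=(6,6,2,2,0)$ and $u_3=(4,4,0,0,2)$. Their abelian counterparts have traces $(7,7,5,5,\frac{13}2)$. The two–loop terms agree with [2].

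### The unification condition

Exact unification means that $x_2=x_3=x_X$ and $X=x_X\mathbb 1$ at $t=0$. We call such a trajectory *perturbative* if

$$1/x_X\le\pi/25\simeq0.126,\qquad\Gamma_l(M_X)\le0.1\quad\text{for all }l. \tag{7}$$

This admits $h_t(M_X)$ up to about $2.3$, or $\sum\kappa_i^2(M_X)$ up to $5.2$.

The combination

$$\Theta_s=\tfrac57x_1-\tfrac{12}7x_2+x_3$$

vanishes at $M_X$ and does not run at one loop. It is the correction $\Theta_s$ of [2,3], accumulated between $M_X$ and $\mu$. We use the same label $s$ for this combination of the $F_i$ or of the $\langle\cdot\rangle_i$.

Set $a=a_3$, $\rho=\alpha_3/\alpha_2$, $z=\rho-1$, $\sigma_V=1+\frac94z$, $\sigma_R=1+\frac52z$, and

$$\Phi(\rho)=24z-\tfrac{435}7\ln\rho+\tfrac{16}{21}\ln\sigma_V+\tfrac{18}{35}\ln\sigma_R. \tag{8}$$

**Result I.** *Along every perturbative unified solution of Eqs. (3)–(4), $\rho$ increases from 1 to 3, and on this interval*

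$$\Theta_s=\frac{\Phi(\rho)}{16\pi}+\frac1{2\pi}\int_0^t\Bigl(a\,r+a^2G+\sum_yk_y\,y\Bigr)dt'. \tag{9}$$

*Here $|r|\le0.41$, $0<G<350$, and*

$$k_t\in[1,3.7],\quad k_b\in[2.1,5.5],\quad k_\tau\in[0.3,1.3],\quad k_\lambda\in[1.4,3.1],\quad k_\kappa\in[-3.1,-1.4].$$

*In particular,*

$$\Theta_s\ \ge\ -0.40-\frac{3.1}{32\pi^3}\int_0^t\sum_i\kappa_i^2\,dt'. \tag{10}$$

The one–loop threshold of $L'$ and $\overline L'$ shifts $(x_1,x_2,x_3)$ along $(\frac35,1,0)$, by an amount proportional to $\ln\mu'$. It leaves $x_3$ and $\xi=x_1-\frac35x_2$ unchanged. The following statement therefore says that unification can be achieved by a choice of $\mu'$.

**Result II.** *Fix any Yukawa couplings at $M_X$ obeying Eq. (7), and any low–energy values $x_3^*\ge11.8$ and $\xi^*$ with $0.4\le\xi^*/x_3^*\le3.8$. Then there is a perturbative unified solution of Eqs. (3)–(4) which takes the values $x_3^*$ and $\xi^*$ at some $t\ge0$.*

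### Control of the flow

Consider the region

$$1\le\rho\le3,\qquad a\le0.01,\qquad0<A\le a_2,\qquad\Gamma_l\le0.1, \tag{11}$$

where matrix inequalities refer to eigenvalues. We first bound the beta functions in this region and then show that the flow can leave it only through $\rho=3$.

In the region (11), $\mathcal C_l/a$ is at most $\frac{17}8$ for $Q$, $\frac{13}8$ for $u^c,\overline D$, and $\frac32$ for $d^c,D$. It is at most $\frac98$ for $H_1$, $1$ for the other doublets, and $\frac58$ for $e^c,S$. Hence $0.6\le\theta\le1.2$.

The conditions $\Gamma_l\le0.1$ reduce to the four inequalities

$$3y_t+y_{\lambda_3},\quad3y_b+y_\tau+y_{\lambda_3},\quad2y_\tau,\quad2\Lambda+3K\ \le\ 0.1, \tag{12}$$

for $H_u$, $H_d$, $e^c$ and $S$. Equations (6) and (12) give

$$-0.4\le F_3^Y\le0,\qquad-0.48\le F_2^Y-F_3^Y\le0.16,\qquad-1.02\le F_X^Y\le0.$$

For example, $F_3^Y-F_2^Y\le4.8(y_t+y_b)+2.4(y_\tau+\Lambda)\le0.48$.

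For non–diagonal $A$, the terms of $F^g_{2,3}$ linear in $A$ are those of Eq. (5) with $a_V=A_{VV}$ and $a_R=A_{RR}$. The quadratic terms are $-8\langle(q^TAq)^2\rangle_i-6\langle q^TAbAq\rangle_i$. Since $AbA\le10a_2^2$, they lie in $[-109a_2^2,0]$ for $i=2$ and in $[-93a_2^2,0]$ for $i=3$. The three–loop parts of $F_2^g$ and $F_3^g$ therefore lie in $[-250a^2,0]$ and $[0,170a^2]$ respectively, and $3.84\le F_2^g-F_3^g\le4.14$.

In $F_X^g$ each field is weighted by $1+4\mathcal C-8\mathcal C^2-6\mathcal D$. As $\mathcal D\le0.1\,\mathcal C$, this weight lies between $1$ and $1+4\mathcal C$. Thus $9\le F_X^g\le10+49a$. Adding the gauge and Yukawa parts gives

$$48a-0.4\le F_3\le64.7a,\qquad3.36\le F_2-F_3\le4.30,\qquad7.33\le F_X-F_3\le10.89. \tag{13}$$

The ratio $\rho$ obeys $d\rho/dt=2a\omega$, where $\omega=F_2-\rho F_3$. Write $\omega=4-ah+\omega^Y$, with $\omega^Y$ the Yukawa part. The bounds above give

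$$48\rho-16-\frac{46}\rho\le h\le50\rho-6-\frac{52}\rho,\qquad\omega^Y\ge-0.48.$$

In particular $h\le50\rho-23$, so

$$\omega\ge3.75-\frac\rho2>0,\qquad J\equiv\int_0^ta\,dt'\le\ln\frac{6.5}{7.5-\rho}\le0.368. \tag{14}$$

We now check the boundary of the region (11). At $a=0.01$ one has $F_3>0$, so $a$ decreases. The condition $A\le a_2$ is preserved because $F_X>F_2$.

For the faces (12), use $U_l\le0.2\,\Gamma_l$ and $\mathcal D_l\ge0$ in Eq. (4) to obtain

$$\gamma_l\ge0.7575\,\Gamma_l-2\mathcal C_l.$$

The sum of $2\mathcal C_l$ over the legs is at most $0.095$ for $t$ and $b$, $0.075$ for $\kappa$, and $0.055$ for $\tau$ and $\lambda$. On the $S$ and $e^c$ faces every contributing coupling therefore decreases. On a Higgs face, with $y=y_t$ or $y_b$,

$$-\frac12\frac{d\Gamma_H}{dt}\ge3y\,(2.27y-0.0193)+0.0207\,(0.1-3y)=6.81y^2-0.12y+0.00207>0.$$

So the flow stays in the region until $\rho=3$. It gets there at finite $t$, because $d\ln x_3/d\rho=F_3/\omega$ is bounded.

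Finally, Eq. (13) shows that $1.7\le(F_X-F_3)/(F_2-F_3)\le3.25$. Integrating from $M_X$ gives

$$1+1.7z\le X/x_3\le1+3.25z. \tag{15}$$

### Proof of Result I

Put $\hat A=A/a$. Equation (3) gives $F_s^g=af_2+a^2f_3$, with

$$\begin{aligned}
f_2&=24-\frac{435}{7\rho}+\mathrm{tr}\,\hat AN_0,\\
f_3&=224-\frac{270}{7\rho}-\frac3{14\rho^2}+\mathrm{tr}\,\hat AN_1-\frac{135\hat A_{VV}+168\hat A_{RR}}{14\rho}-8\langle(q^T\hat Aq)^2\rangle_s-\frac32\mathrm{tr}\,\hat Ab\hat AN_0,\\
N_0&=\frac17\begin{pmatrix}12&-6\sqrt6\\-6\sqrt6&9\end{pmatrix},\qquad N_1=\frac17\begin{pmatrix}26&8\sqrt6\\8\sqrt6&-66\end{pmatrix}.
\end{aligned}\tag{16}$$

The eigenvalues of $N_0$ are $3.611$ and $-0.611$, and those of $N_1$ are $30/7$ and $-10$.

Differentiating along the flow,

$$2\pi\frac d{dt}\Bigl(\Theta_s-\frac\Phi{16\pi}\Bigr)=F_s-\frac a4\Phi'\omega.$$

This is Eq. (9), with

$$r=f_2-\Phi',\qquad G=f_3+\tfrac14\Phi'h,\qquad\sum_yk_yy=F_s^Y-\tfrac a4\Phi'\omega^Y.$$

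We bound these three terms in turn.

*The term $r$.* We have $r=\mathrm{tr}\,N_0(\hat A-\hat A_0)$, where $\hat A_0=\mathrm{diag}(1/\sigma_V,1/\sigma_R)$. For $0<p<p'$,

$$\frac1{1+pz}-\frac1{1+p'z}\le\frac{\sqrt{p'}-\sqrt p}{\sqrt{p'}+\sqrt p}.$$

Applying this with $(p,p')=(1.7,2.5)$ and $(2.25,3.25)$, Eq. (15) gives $\|\hat A-\hat A_0\|\le0.0962$. Hence $|r|\le4.222\times0.0962<0.41$.

*The term $G$.* The sum $8\sum w|q|^4$ equals $8.375$ over the fields with $w>0$ and $-4.80$ over those with $w<0$. Since $0<\hat A\le1/\rho$, the last two terms of $f_3$ add up to a number between $-62.6/\rho^2$ and $14/\rho^2$. It follows that

$$0<224-\frac{49}\rho-\frac{85}{\rho^2}\le f_3\le224.$$

The function $\Phi$ is convex on $[1,3]$, with $-35.15\le\Phi'\le3.82$. Together with $-14\le h\le127$, this gives $G<350$.

Positivity of $G$ needs checking only when $\Phi'<0<h$. From $\sigma_V\le\sigma_R\le2.5\rho$ we have $-\Phi'\le61/\rho-24$. The upper bound on $h$ then gives

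$$G\ge300\rho-574.5-\frac{269.5}\rho+\frac{708}{\rho^2}.$$

The right–hand side is convex on $[1,3]$. At $\rho=1.5$ it has value $10.5$ and slope $0.22$, so it is positive throughout.

*The Yukawa terms.* Let $v_l=w_ln_{ly}$ and $v=\sum_lv_l$. By Eq. (6), the coefficient of $y$ in $F_s^Y$ is $-2v+\delta$, where

$$\delta=\sum_l\bigl[(3v-2v_l)\Gamma_l+(8v_l-6v)\,\mathcal C_l\bigr]-6u_3a_3+\tfrac{48}7u_2a_2. \tag{17}$$

With the legs ordered as before, the coefficients and the resulting ranges in the region (11) are:

| $y$ | $-2v$ | $7(3v-2v_l)$ | $7(8v_l-6v)$ | $\Gamma$ terms of $\delta$ | gauge terms of $\delta$ |
|---|---|---|---|---|---|
| $t$ | 18/7 | −6, −57, 0 | −30, 174, −54 | [−0.9, 0] | [0, 0.43] |
| $b$ | 30/7 | −24, −63, −18 | 6, 162, −18 | [−1.5, 0] | [0, 0.52] |
| $\tau$ | 6/7 | 0, −21, 0 | −18, 66, −18 | [−0.3, 0] | [0, 0.16] |
| $\lambda$ | 18/7 | −18, −18, −27 | 18, 18, 54 | [−0.9, 0] | [0, 0.24] |
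| $\kappa$ | −18/7 | 18, 18, 27 | −18, −18, −54 | [0, 0.9] | [−0.25, 0] |

As a check, the Yukawa and non–abelian terms of the first three rows reproduce the same combination of the MSSM beta functions in [14].

Since $\rho|\Phi'|\le37$, the term $-a\Phi'\omega^Y/4$ changes each $k_y$ by at most $0.111\max(u_2,u_3)$. Adding this to the table gives the stated intervals.

*The bound (10).* Dropping the positive terms in Eq. (9) leaves

$$\Theta_s\ge\frac\Phi{16\pi}-\frac{0.41J}{2\pi}-\frac{3.1}{2\pi}\int_0^tK\,dt'.$$

We have $\Phi(2.5)=-19.015$ and $\Phi'(2.5)=-0.195$. For $\rho\le2.75$, convexity gives $\Phi\ge-19.07$, while $J\le0.314$. For $\rho\ge2.75$, one has $\Phi\ge-18.79$ and $J\le0.368$. In both cases the first two terms add up to more than $-0.40$. This completes the proof.

### Proof of Result II

Keep the Yukawa couplings at $M_X$ fixed. By Eq. (14), $x_3$ and $\xi$ are continuous functions of $(x_X,\rho)$ on the rectangle $[25/\pi,\,2x_3^*]\times[1,3]$. We examine its four sides, using the identity

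$$\frac\xi{x_3}=\frac{9\rho-7}5+\frac{7\Theta_s}{5x_3}.$$

- At $x_X=25/\pi$, Eqs. (13)–(14) give $x_3\le x_X+64.7J/2\pi<11.8\le x_3^*$.
- At $x_X=2x_3^*$, the bound $d\ln x_3/d\rho\ge-0.4/2.25$ gives $x_3\ge e^{-0.36}x_X>x_3^*$.
- At $\rho=1$, $\xi/x_3=0.4$.
- At $\rho=3$, the relation $x_2-x_3=2x_3$ and Eq. (13) give $t/2\pi\le2x_3/3.36$. With $K\le1/30$ and $x_3\ge25/\pi$, Eq. (10) yields $\Theta_s/x_3\ge-0.112$. Hence $\xi/x_3>3.84$.

The functions $x_3-x_3^*$ and $\xi/x_3-\xi^*/x_3^*$ thus change sign across the two pairs of opposite sides. By the Poincaré–Miranda theorem they have a common zero, which is the required solution.

### Size of the correction

Equation (8) explains the cancellation noticed in [2,3]. In the MSSM the coefficients of $a_3$ and $a_2$ in $F_s$ are $-102/7$ and $-30$, so their effects accumulate. In the E$_6$SSM they are $24$ and $-435/7$. Consequently $\Phi/16\pi$ has a minimum, equal to $-0.378$, at $\rho\simeq2.52$, and multi–TeV spectra lie close to it. The inequality $G>0$ shows that the three–loop terms outweigh the iterated two–loop terms in $G$ wherever the latter are negative.

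For central values we switch off the Yukawa couplings and expand in $a$ at fixed $\rho$. Then $X$ is diagonal. For $j=V,R$ the equation $d(x_j/x_3)/d\rho=(F_j-F_3x_j/x_3)/\omega$ gives $x_j/x_3=\sigma_j+as_j+O(a^2)$, with

$$s_V=\tfrac{15}2z-\tfrac{333}{16}\ln\rho+\tfrac23\ln\sigma_V-\tfrac9{40}\ln\sigma_R,\qquad s_R=9z-\tfrac{179}8\ln\rho+\tfrac9{20}\ln\sigma_R.$$

Inserting these and $dt=d\rho/8a$ into Eq. (9), we obtain

$$\Theta_s=\frac{\Phi+a\Psi}{16\pi}+O(a^2),\qquad\Psi'=f_3+\frac{\Phi'h_0}4-\frac{12s_V}{7\sigma_V^2}-\frac{9s_R}{7\sigma_R^2},\qquad\Psi(1)=0. \tag{18}$$

Here $f_3$ is evaluated at $\hat A_0$, and $h_0=48\rho-15-46/\rho+3z/\sigma_V+(3\rho-4)/\sigma_R$.

| $\rho$ | 1 | 1.25 | 1.5 | 1.75 | 2 | 2.25 | 2.5 |
|---|---|---|---|---|---|---|---|
| $f_3$ | 111.9 | 160.6 | 179.5 | 189.6 | 195.8 | 200.1 | 203.3 |
| $\Psi'$ | 234.9 | 112.8 | 72.8 | 77.1 | 105.6 | 148.4 | 200.0 |

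Simpson's rule gives $\Psi(2.5)\simeq179$, to which the three–loop term $f_3$ contributes $272$. For $\alpha_3=0.08$ the three–loop terms therefore raise $\Theta_s$ by about $0.034$. This lowers the predicted $\alpha_3(M_Z)$ by about $0.0005$, half of the present experimental error.

### The effective threshold scale

We match to the SM at a scale $M$ near the coloured masses. Following [2,3], effective threshold scales $\widetilde T_i$ are defined by

$$x_i(M)=x_i^{SM}(M)-\frac{C_i}{12\pi}-\frac{b_i-b_i^{SM}}{2\pi}\ln\frac M{\widetilde T_i},\qquad\widetilde M_S=\frac{\widetilde T_2^{172/19}}{\widetilde T_1^{55/19}\widetilde T_3^{98/19}}, \tag{19}$$

with $b_1=48/5$ and $C_1=0$. Let $B=\frac57x_1^{SM}-\frac{12}7x_2^{SM}+x_3^{SM}$ at the scale $M$. Then

$$\widetilde M_S=M\exp\Bigl[\frac{28\pi}{19}\Bigl(B+\frac1{28\pi}-\Theta_s\Bigr)\Bigr]. \tag{20}$$

We take the $\overline{\rm MS}$ values $g_1=0.461228$, $g_2=0.65096$, $g_3=1.2123(46)$ and a top Yukawa coupling of $0.967$ at $M_Z$ [16]. These correspond to $\alpha_s(M_Z)=0.1180(9)$. The standard iterated solution of the two–loop SM equations gives the first two rows below. The next four rows follow from Eqs. (18)–(20) when all new particles other than $L',\overline L'$ have mass $M$. In that case $\widetilde M_S=M^{1/19}\mu'^{18/19}$ [3].

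| | $M=3$ TeV | $M=10$ TeV |
|---|---|---|
| $x^{SM}_{1,2,3}$ | 56.751, 31.359, 12.554 | 55.954, 31.950, 13.925 |
| $B$ | −0.667 | −0.878 |
| $x_3,\ \xi/x_3,\ \rho$ | 12.47, 3.04, 2.49 | 13.85, 2.66, 2.27 |
| $\Theta_s$, gauge part | −0.356 | −0.356 |
| $\widetilde M_S$, gauge part | 0.75 TeV | 0.94 TeV |
| $\mu'$, gauge part | 0.69 TeV | 0.83 TeV |
| $\widetilde M_{\max}$ of Eq. (21) | 0.92 TeV | 1.15 TeV |

At leading order the Yukawa couplings multiply $\widetilde M_S$ by

$$\exp\Bigl[-0.012\int_0^t\Bigl(h_t^2+\tfrac53h_b^2+\tfrac13h_\tau^2+\sum\lambda_i^2-\sum\kappa_i^2\Bigr)dt'\Bigr].$$

Without any expansion, Eq. (10) gives

$$\widetilde M_S\le\widetilde M_{\max}\exp\Bigl(0.0145\int_0^t\sum_i\kappa_i^2\,dt'\Bigr) \tag{21}$$

for every spectrum with $\rho(M)\le3$ and all perturbative couplings. For $t\simeq30$ and $\sum\kappa_i^2\le1$ the exponential is below $1.6$. The $1\sigma$ error on $\alpha_s$ changes $\widetilde M_S$ and $\widetilde M_{\max}$ by a factor of about $1.35$.

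Two limitations should be kept in mind. First, Eq. (19) defines $\widetilde M_S$ at any order, but its expression in terms of masses is a one–loop result. We have not computed two–loop matching, which in the MSSM can outweigh three–loop running [17]. The quoted values of $\mu'$ carry this additional uncertainty, whereas Results I and II concern the running couplings and do not. Second, for $M=3$ TeV the condition $x_3\ge11.8$ corresponds to $\widetilde T_3\gtrsim1.7$ TeV. Result II thus addresses multi–TeV coloured states and does not cover the much lighter benchmark of [3].

For $M=\widetilde T_3=3$ TeV, Result II guarantees exact three–loop unification for any $\alpha_3(M_Z)$ up to about $0.128$, far above the measured range. The price is the bound (21). Unless the exotic quarks have large Yukawa couplings, the effective threshold scale cannot be much above a TeV even when the coloured states are at 10 TeV. Either $L'$ and $\overline L'$ are then near or below a TeV, or the rest of the spectrum must be split so as to lower $\widetilde M_S$.
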